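\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kub}{\mathfrak{K}}
\newcommand{\usc}{\mathfrak{U}}
\newcommand{\uh}{\upharpoonright}
\newcommand{\KM}{\mathit{KM}}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title{A limit theorem for Solovay functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bienvenu and Downey proved that a computable upper bound $f$ of the prefix-free complexity $K$ is infinitely often tight exactly when $\sum_n 2^{-f(n)}$ is Martin-L\"of random. This was later extended to upper semicomputable $f$ whose values change finitely often. We treat all real-valued upper semicomputable $f$. The ratio of the tails of $\sum 2^{-f(n)}$ and $\sum 2^{-K(n)}$ always converges, the limit is given by an exact formula, and it is positive exactly when $f$ is infinitely often tight. Hence the sum is random if and only if $f$ is infinitely often tight or one of the terms is random. We deduce that $f-K$ has a limit distribution for integer-valued $f$, and that a computable upper bound can equal $K$ with density $1-\varepsilon$ but not with density~$1$. For computable $f$, we also determine the growth of $f-K$ from the randomness deficiency of the sum, up to a logarithmic term that cannot be removed.
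\end{abstract}

\maketitle

\section{Introduction}

The prefix-free complexity $K$ is not computable, yet Solovay~\cite{Solovay} found a computable upper bound of $K$ that meets it infinitely often. How does one recognize such a bound, and how often does it meet $K$? Let us call a function $f$ \emph{tight} if $\liminf_n (f(n)-K(n))<+\infty$, and write
$$
\Omega_f=\sum_n 2^{-f(n)},\qquad T_f(N)=\sum_{n\ge N}2^{-f(n)} .
$$
Bienvenu and Downey~\cite{BD} answered the first question for computable upper bounds of~$K$: the tight ones, which they named Solovay functions, are those for which $\Omega_f$ is Martin-L\"of random. H\"olzl, Kr\"aling and Merkle~\cite{HKM} extended this criterion to integer-valued upper semicomputable functions (see also~\cite{BDNM}). The most general version we know of is due to Bienvenu and Shen~\cite{BS}. It allows real values of $f$, provided that the approximation of each term $2^{-f(n)}$ changes only finitely often. As they point out, some restriction is needed, because the whole sum could sit in a single term.

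Our main result (Theorem~\ref{thm:main}) shows that this is the only obstruction. For \emph{every} upper semicomputable $f$ with $\Omega_f<+\infty$, the real $\Omega_f$ is random if and only if $f$ is tight or some term $2^{-f(n)}$ is random. The equivalence comes from an identity. Barmpalias and Lewis-Pye~\cite{BLP} and Miller~\cite{Miller} attach to each left-c.e.\ real $\alpha$ a number $\partial\alpha\geq 0$, which is positive exactly when $\alpha$ is random. We prove that
$$
\partial\Omega_f=\lim_{N\to\infty}\frac{T_f(N)}{T_K(N)}+\sum_n\partial\bigl(2^{-f(n)}\bigr),
$$
where the limit always exists and is positive exactly when $f$ is tight. For computable Solovay functions, the tails $T_f$ and $T_K$ were known to agree up to a bounded factor~\cite{BS,Andreev}. The convergence theorem of~\cite{BLP} does not apply directly to their ratio, since the partial sums of a semicomputable series need not form a computable sequence.

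Next, we turn to the second question, measuring sets of integers by their density with respect to the weights $2^{-K(n)}$. For integer-valued $f$, the difference $f-K$ has a limit distribution, and if $f$ is tight then $f-K$ is constant on a set of positive density (Theorem~\ref{thm:law}). Solovay's theorem takes the following optimal form: a computable upper bound can coincide with $K$ on a set of density arbitrarily close to~$1$, but not equal to~$1$ (Theorem~\ref{thm:solovay}).

Lastly, we make the original criterion quantitative (Theorem~\ref{thm:gap}). For computable $f$, the gap $f-K$ grows like the randomness deficiency $D$ of the prefixes of $\Omega_f$, with an error of at most $K(D)+O(1)$, and this error does occur.

For background we refer to~\cite{DH,SUV}. ``Random'' means Martin-L\"of random, logarithms are binary, $\lambda$ is Lebesgue measure, and $|J|$ is the length of an interval $J$. We write $\alpha\uh k$ for the first $k$ binary digits of $\alpha\in[0,1]$, and $K_s$ for a computable nonincreasing approximation of $K$. A function $f:\N\to\R\cup\{+\infty\}$ is \emph{upper semicomputable} if the reals $2^{-f(n)}$ are uniformly left-c.e. We often use the \emph{coding theorem}: if the reals $r_n\ge0$ are uniformly left-c.e.\ and have a finite sum, then $r_n=O(2^{-K(n)})$. The real $\Omega=\Omega_K$ is left-c.e.\ and random. We fix a computable strictly increasing sequence of rationals $\Omega_s\to\Omega$ and put $\theta_s=\Omega-\Omega_s$.

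\section{Semicomputable upper bounds of Kolmogorov complexity}

\begin{defi}
We denote by $\usc$ the class of upper semicomputable functions $f:\N\to\R\cup\{+\infty\}$ with $\Omega_f<+\infty$, or equivalently with $K\le f+O(1)$. As in~\cite{BD}, $\kub$ consists of the computable $f:\N\to\N$ in $\usc$, and its tight members are the \emph{Solovay functions}. The tight $\N$-valued members of $\usc$ are the \emph{weak Solovay functions} of~\cite{BDNM}.
\end{defi}

We rely on the following theorem. It builds on work of Ku\v{c}era and Slaman~\cite{KS}, and we state it in Miller's notation. See~\cite{AS} for a short proof of the convergence.

\begin{thm}[Barmpalias and Lewis-Pye~\cite{BLP}, Miller~\cite{Miller}]\label{thm:blp}
Let $(\alpha_s)$ be a computable nondecreasing sequence of rationals with finite limit $\alpha$. Then
$$
\partial\alpha=\lim_{s\to\infty}\frac{\alpha-\alpha_s}{\theta_s}
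$$
exists, is finite, and does not depend on the choice of $(\alpha_s)$. If $\alpha$ and $\beta$ are left-c.e., then $\alpha-\beta$ is random if and only if $\partial\alpha\neq\partial\beta$. In particular, $\alpha$ is random if and only if $\partial\alpha>0$.
\end{thm}

Note that $\partial\Omega=1$, and that $\partial$ vanishes on the rationals. Here is our main theorem.

\begin{thm}\label{thm:main}
For every $f\in\usc$, the limit $\tau(f)=\lim_N T_f(N)/T_K(N)$ exists. Moreover:
\begin{itemize}
\item[(i)] $\partial\Omega_f=\tau(f)+\sum_n\partial(2^{-f(n)})$.
\item[(ii)] $f$ is tight if and only if $\tau(f)>0$.
\item[(iii)] $\Omega_f$ is random if and only if $f$ is tight or $2^{-f(n)}$ is random for some~$n$.
\end{itemize}
\end{thm}

The criteria of~\cite{BD,HKM,BS} concern series with rational terms, so they are special cases of~(iii). Neither alternative in (iii) can be omitted: consider $f=K$, and $2^{-f(n)}=2^{-n}\Omega$. The proof needs two lemmas, one for (i) and one for (ii).

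\subsection{A covering lemma}

The part of $\Omega_f$ that is still missing at stage $N$ consists of the tail $T_f(N)$ and of late increases in the first $N$ terms. Theorem~\ref{thm:blp} handles any fixed number of terms, but here the number of terms grows with~$N$. We will view each increase as a mass $a_i$ placed at a point $z_i$ near $\Omega$, with a label $\ell_i$ recording how late it comes. The next lemma says that near a random point, there is little mass whose label is small and yet larger than the scale at which we look.

\begin{lem}\label{lem:cover}
Let $(a_i,z_i,\ell_i)_{i\in\N}$ be a computable sequence of triples of rationals with $a_i\ge0$, $\ell_i>0$ and $A=\sum_i a_i<+\infty$. Let $x$ be a random real. For every $\varepsilon>0$ there is $\rho>0$ such that, for all $h>0$,
$$
\sum\bigl\{a_i \;:\; |z_i-x|\le h<\ell_i\le\rho\bigr\}\le\varepsilon h .
$$
\end{lem}

The proof uses two standard tools of real analysis: a stopping-time argument, and a pair of dyadic grids shifted by $1/3$ (as in Morayne and Solecki~\cite{MS}).

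\begin{proof}
We may assume that $\varepsilon$ is rational. For $u\in\{0,1/3\}$, the \emph{cells} of grid $u$ are the intervals $[u+j2^{-k},u+(j+1)2^{-k})$ with $j\in\Z$ and $k\in\N$. Two cells of the same grid are nested or disjoint.

Fix one grid $u$ for the moment, and let $Q_0$ be its cell of length $1$ that contains~$x$. For cells $Q\subsetneq P$, put
$$
w(P,Q)=\sum\bigl\{a_i \;:\; z_i\in Q,\ |Q|<12\ell_i\le|P|\bigr\},
$$
and call $(P,Q)$ \emph{heavy} if $w(P,Q)>\varepsilon|Q|/12$. This is a c.e.\ property. A \emph{chain} of length $k$ is a sequence of cells $Q_0\supsetneq Q_1\supsetneq\dots\supsetneq Q_k$ in which all consecutive pairs are heavy. Let $U_k$ be the union of the interiors of the last cells of all chains of length $k$. The sets $U_k$ are uniformly effectively open. We claim that
\begin{equation}\label{eq:test}
\lambda(U_k)\le \frac{12A}{\varepsilon k}\qquad(k\ge1).
\end{equation}

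Form a tree with root $Q_0$, in which the children of a node $P$ are the maximal cells $Q$ such that $(P,Q)$ is heavy. The nodes of depth $k$ are pairwise disjoint. If $V_k$ is their union, then $V_{k+1}\subseteq V_k$.

In any chain, $Q_j$ is contained in a node of depth $j$. Indeed, if $Q_j$ is contained in the node $P$, then $w(P,Q_{j+1})\ge w(Q_j,Q_{j+1})$. So $(P,Q_{j+1})$ is heavy, and $Q_{j+1}$ is contained in a child of $P$. This shows that $U_k\subseteq V_k$.

Each index $i$ contributes to $w(P,Q)$ for at most one edge $(P,Q)$ of the tree. The reason is that the nodes containing $z_i$ lie on one branch, and along a branch the ranges $(|Q|,|P|]$ are disjoint. Summing over all edges, we get $\frac{\varepsilon}{12}\sum_{k\ge1}\lambda(V_k)\le A$. Since $\lambda(V_k)$ is nonincreasing, \eqref{eq:test} follows.

As $x$ is random, it lies outside some $U_k$, and it is not an endpoint of a cell. Thus there is a longest chain whose cells all contain $x$. Call its last cell $P_u$. Then
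\begin{equation}\label{eq:light}
w(P_u,Q)\le\varepsilon|Q|/12\quad\text{for every cell $Q$ of grid $u$ with $x\in Q\subsetneq P_u$.}
\end{equation}

Now put $\rho=\min(|P_0|,|P_{1/3}|)/12$. For $h\ge\rho$ the sum in the lemma is empty. For $h<\rho$, choose $k\in\N$ with $6h<2^{-k}\le12h$. The endpoints of the cells of length $2^{-k}$, taken in both grids together, are at mutual distance at least $2^{-k}/3>2h$. So $[x-h,x+h]$ contains at most one of them, and it lies in a cell $Q$ of length $2^{-k}$ of some grid $u$. Since $|Q|\le 12h<|P_u|$, we have $Q\subsetneq P_u$. Every $i$ with $|z_i-x|\le h<\ell_i\le\rho$ contributes to $w(P_u,Q)$, which is at most $\varepsilon h$ by~\eqref{eq:light}.
\end{proof}

\subsection{From tails to single terms}

For the rest of the proof, fix $f\in\usc$ and write $r_n=2^{-f(n)}$. Choose computable rationals $r_{n,s}$, nondecreasing in $s$ and converging to $r_n$, with $r_{n,s}=0$ for $s\le n$. The second lemma shows that if one tail is small compared with that of $\sum 2^{-K(n)}$, then all sufficiently late terms are individually small.

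\begin{lem}\label{lem:tail}
There is a constant $d$ such that for all $c\in\N$ and all $N\le n$,
$$
T_f(N)<2^{-c}\sum_{i=N}^{n}2^{-K(i)}\quad\Longrightarrow\quad f(n)-K(n)\ge c-K(c)-d .
$$
\end{lem}

\begin{proof}
Call a triple $(N,n,s)$ with $N\le n$ \emph{$c$-admissible} if
$$
\sum_{i\ge N}r_{i,s}<2^{-c}\sum_{i=N}^{n}2^{-K(i)} .
$$
The left-hand side is a finite sum of rationals, so this is a c.e.\ property. Let $q_c(n)$ be the supremum of $r_{n,s}$ over the $c$-admissible triples with middle entry $n$, or $0$ if there are none. The reals $q_c(n)$ are uniformly left-c.e.

We claim that $\sum_n q_c(n)\le2^{-c}$. It suffices to show that $\sum_{(N,n,s)\in F}r_{n,s}\le 2^{-c}$ for every finite set $F$ of $c$-admissible triples with distinct middle entries. Select $(N,n,s)\in F$ with $s$ largest, and remove from $F$ all triples $(N',n',s')$ with $n'\ge N$, including the selected one. The removed triples contribute at most $\sum_{i\ge N}r_{i,s}$, which is less than $2^{-c}\sum_{i=N}^n2^{-K(i)}$. Each remaining triple has its interval $[N',n']$ strictly to the left of $[N,n]$. Repeat until $F$ is empty. The intervals of the selected triples are pairwise disjoint, so the total is at most $2^{-c}\Omega\le 2^{-c}$.

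By the claim, the uniformly left-c.e.\ reals $\sum_c2^{c-K(c)}q_c(n)$ have sum at most~$1$. The coding theorem gives $d$ such that $2^{c-K(c)}q_c(n)\le2^{d-K(n)}$ for all $c$ and $n$. Under the hypothesis of the lemma, $(N,n,s)$ is $c$-admissible for every $s$. Hence $q_c(n)=2^{-f(n)}$, and the conclusion follows.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
(i) Put $\alpha=\Omega_f$ and $\alpha_s=\sum_n r_{n,s}$. This is a computable nondecreasing sequence of rationals with limit $\alpha$. For $M\le N$ we have
\begin{equation}\label{eq:split}
\alpha-\alpha_N=\sum_{n<M}(r_n-r_{n,N})+L(M,N)+T_f(N),
\end{equation}
where, with $a(n,t)=r_{n,t+1}-r_{n,t}$,
$$
L(M,N)=\sum_{M\le n<N}\ \sum_{t\ge N}a(n,t).
$$
The main step is to show that $L(M,N)$ is negligible when $M$ is large.

Fix a rational $\delta\in(0,1)$. Apply Lemma~\ref{lem:cover}, with $x=\Omega$ and $\varepsilon=\delta$, to the triples
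$$
\Bigl(a(n,t),\ \Omega_{t+1},\ \frac{\Omega_{t+1}-\Omega_n}{\delta}\Bigr)\qquad(n\le t),
$$
whose total mass is $\alpha$. Let $\rho$ be given by the lemma, and let $M$ be any integer with $\theta_M\le\delta\rho$. For $N\ge M$, let $N'$ be the largest $t$ such that $\Omega_t-\Omega_N\le\delta\theta_N$. It exists because $\delta<1$, and $N'\ge N$. We split $L(M,N)$ into two parts.

The terms with $t<N'$ add up to at most $\alpha_{N'}-\alpha_N$. By Theorem~\ref{thm:blp}, as $N\to\infty$,
$$
\alpha_{N'}-\alpha_N=(\theta_N-\theta_{N'})\,\partial\alpha+o(\theta_N)\le\delta\,\theta_N\,\partial\alpha+o(\theta_N).
$$
For the terms with $t\ge N'$ and $M\le n<N$, we have
$$
|\Omega_{t+1}-\Omega|\le\theta_N\qquad\text{and}\qquad \delta\theta_N<\Omega_{t+1}-\Omega_n<\theta_M\le\delta\rho .
$$
By Lemma~\ref{lem:cover} with $h=\theta_N$, these terms add up to at most $\delta\theta_N$. Therefore
$$
\limsup_{N\to\infty}\frac{L(M,N)}{\theta_N}\le\delta(1+\partial\alpha).
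$$

Let $\gamma_M=\partial\alpha-\sum_{n<M}\partial r_n$. Divide \eqref{eq:split} by $\theta_N$, and apply Theorem~\ref{thm:blp} to $\alpha$ and to $r_0,\dots,r_{M-1}$. For all large $M$ this gives
$$
\gamma_M-\delta(1+\partial\alpha)\le\liminf_N\frac{T_f(N)}{\theta_N}\le\limsup_N\frac{T_f(N)}{\theta_N}\le\gamma_M .
$$
In particular, the nonincreasing sequence $(\gamma_M)$ is nonnegative, so it converges. Letting $M\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}\label{eq:limit}
\lim_N\frac{T_f(N)}{\theta_N}=\partial\Omega_f-\sum_n\partial r_n .
\end{equation}
This holds for every $f\in\usc$. For $f=K$ the terms are rational and $\partial\Omega_K=1$, so $T_K(N)/\theta_N\to1$. We may thus replace $\theta_N$ by $T_K(N)$ in \eqref{eq:limit}. This proves the existence of $\tau(f)$, and (i).

(ii) If $f$ is not tight, then $2^{-f(n)}/2^{-K(n)}\to0$, so $\tau(f)=0$. Conversely, suppose that $\tau(f)=0$ and let $c\in\N$. There is $N$ with $T_f(N)<2^{-c}T_K(N)$. For this $N$, the hypothesis of Lemma~\ref{lem:tail} holds for all large $n$. Hence $\liminf_n(f(n)-K(n))\ge c-K(c)-d$. Since $c-K(c)\to+\infty$, the function $f$ is not tight.

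(iii) By Theorem~\ref{thm:blp}, $\Omega_f$ is random if and only if one of the nonnegative summands on the right of (i) is positive. Now apply (ii) to $\tau(f)$, and Theorem~\ref{thm:blp} to the other summands.
\end{proof}

Downey, Hirschfeldt and Nies~\cite{DHN} proved that a finite sum of nonrandom left-c.e.\ reals is nonrandom. Part (iii) settles the infinite case: a convergent sum of nonnegative, nonrandom, uniformly left-c.e.\ reals $r_n$ is nonrandom exactly when $r_n=o(2^{-K(n)})$.

\begin{remark}
Let $U$ be a prefix-free machine that is universal by adjunction, and let $\Omega_U[X]$ be the probability that it outputs an element of $X$. Barmpalias and Lewis-Pye~\cite{BLP} combined their convergence theorem with a decanter argument to show that $\Omega_U[X]$ is random for every nonempty co-c.e.\ set $X$. This can be read off from (i). Each $\Omega_U[\{n\}]$ is known to be random, and applying (i) twice gives
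$$
\partial\Omega_U[\N]-\partial\Omega_U[\N\setminus X]\ge\sum_{n\in X}\partial\Omega_U[\{n\}]>0 .
$$
\end{remark}

\subsection{Beyond semicomputability}

For arbitrary upper bounds of $K$, a random sum does not imply tightness, even when all terms are rational. To see this, let $f(n)=n$ if $2^{-n}$ occurs in the binary expansion of $\Omega$, and $f(n)=+\infty$ otherwise. This implication does survive if we allow a bounded number of changes in either direction. Its converse already fails with a single upward change.

\begin{prop}
Let $f:\N\to\N\cup\{+\infty\}$ satisfy $K\le f+O(1)$ and have a computable approximation $(f_s)$ that changes at most $b$ times on each argument, for some constant~$b$.
\begin{itemize}
\item[(i)] The limit $\tau(f)$ exists, and $\Omega_f$ is random if and only if $\tau(f)>0$. In that case $f$ is tight.
\item[(ii)] There is such a function, with $b=1$, which is tight and has $\Omega_f=2$.
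\end{itemize}
\end{prop}

\begin{proof}
(i) Fix $e$ with $K\le f+e$. Approximate $2^{-f(n)}$ by starting from $0$ and, at stage $s$, adopting the value $2^{-f_s(n)}$ provided that $K_s(n)\le f_s(n)+e$. This approximation reaches $2^{-f(n)}$, changes at most $b+1$ times, and never exceeds $2^{e-K(n)}$. Let $u_n$ and $v_n$ be its total increase and total decrease. These numbers are rational, uniformly left-c.e.\ and $O(2^{-K(n)})$, and $2^{-f(n)}=u_n-v_n$. Theorem~\ref{thm:main}, applied to both series, shows that $T_f(N)/T_K(N)$ converges to $\partial(\sum_n u_n)-\partial(\sum_n v_n)$. By Theorem~\ref{thm:blp}, this limit is nonzero exactly when $\Omega_f$ is random. If $f$ is not tight, the limit is clearly~$0$.

(ii) For each $i\in\N$, appoint the number $\langle i,0\rangle$ as a candidate. At stage $t>0$, if the current candidate $x$ for $i$ satisfies $K_t(x)<i$, replace it by $\langle i,t\rangle$. Only finitely many numbers have complexity below $i$, so there is a last candidate $x_i$, and $K(x_i)\ge i$. Either $x_i=\langle i,0\rangle$, or $x_i$ can be computed from the previous candidate, whose complexity is below $i$. In both cases $K(x_i)\le i+O(1)$. Let $f(x_i)=i$ for all $i$, and $f=+\infty$ elsewhere. Then $K\le f+O(1)$, $f$ is tight, and $\Omega_f=2$. One can decide whether $\langle i,t\rangle$ is ever appointed, so the only change needed is from $i$ to $+\infty$, when a candidate is replaced.
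\end{proof}

\section{Solovay functions and density}

The set of $n$ with $f(n)\le K(n)+c$, for a Solovay function $f$, is very sparse in the usual sense: it is finite or hyperimmune~\cite{BDNM}. The picture changes when each integer is counted with the weight $2^{-K(n)}$.

\begin{defi}
The \emph{density} of a set $X\subseteq\N$ is the following limit, if it exists:
$$
\dens(X)=\lim_{N\to\infty}\frac1{T_K(N)}\sum_{n\in X,\ n\ge N}2^{-K(n)} .
$$
\end{defi}

Density is finitely additive, vanishes on finite sets, and gives $\N$ the value $1$. \emph{Every infinite c.e.\ set $X$ has a density, and it is positive.} This is Theorem~\ref{thm:main} for the function equal to $K$ on $X$ and to $+\infty$ elsewhere. The level sets of $f-K$ also have densities.

\begin{thm}\label{thm:law}
Let $f\in\usc$ take its values in $\Z\cup\{+\infty\}$. For every $c\in\Z$, the set $\{n: f(n)=K(n)+c\}$ has a density $p_c(f)$, and
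$$
\partial\Omega_f=\tau(f)=\sum_{c\in\Z}2^{-c}p_c(f).
$$
In particular, $f$ is tight if and only if $f-K$ is equal to some integer constant on a set of positive density.
\end{thm}

\begin{proof}
The functions $g_c=\max(K,f-c)$ belong to $\usc$, and
$$
2\cdot2^{-g_c(n)}-2^{-g_{c+1}(n)}=
\begin{cases}
2^{-K(n)}&\text{if } f(n)\le K(n)+c,\\
0&\text{otherwise.}
\end{cases}
$$
So $\{n:f(n)\le K(n)+c\}$ has density $2\tau(g_c)-\tau(g_{c+1})$. Taking differences shows that $p_c(f)$ exists.

Fix $e\in\N$ with $K\le f+e$. For $C\in\N$, the numbers $n$ with $f(n)>K(n)+C$ contribute at most $2^{-C}$ to $T_f(N)/T_K(N)$. Hence
$$
0\le\tau(f)-\sum_{c=-e}^{C}2^{-c}p_c(f)\le2^{-C},
$$
and letting $C\to\infty$ gives the second equality. The other assertions follow from Theorem~\ref{thm:main}, since the terms $2^{-f(n)}$ are rational.
\end{proof}

Because $\tau$ is a limit, it can be estimated along any subsequence. This lets us pass from semicomputable to computable bounds at an arbitrarily small cost. The block construction below is modelled on the one used for asymptotic density by Downey, Jockusch and Schupp~\cite{DJS}.

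\begin{prop}\label{prop:major}
Let $f\in\usc$ take its values in $\N$, and let $\varepsilon>0$. There is $g\in\kub$ with $g\ge f$ and $\tau(g)\ge\tau(f)-\varepsilon$. In particular, every weak Solovay function lies below a Solovay function.
\end{prop}

\begin{proof}
Let $(f_s)$ be a computable nonincreasing $\N$-valued approximation of $f$. Choose a rational $q$ with $\tau(f)-\varepsilon<q<\tau(f)$. We have seen that $T_f(N)/\theta_N\to\tau(f)$, so there is $N_0$ such that $T_f(N)>q\theta_N$ for all $N\ge N_0$. Given $N_i$, let $N_{i+1}$ be the first $s>N_i$ such that
$$
\sum_{N_i\le n<s}2^{-f_s(n)}>q(\Omega_s-\Omega_{N_i}).
$$
The search ends, because the two sides tend to $T_f(N_i)$ and $q\theta_{N_i}$ respectively. Put $g(n)=f_{N_{i+1}}(n)$ for $N_i\le n<N_{i+1}$, and $g(n)=f_0(n)$ for $n<N_0$. Then $g$ is computable and $g\ge f$, so $g\in\kub$. Summing over the blocks gives $T_g(N_i)\ge q\theta_{N_i}$ for all $i$, whence $\tau(g)\ge q$. For the last assertion, take $\varepsilon<\tau(f)$ and use Theorem~\ref{thm:main}(ii).
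\end{proof}

We can now say how well a computable upper bound can match $K$.

\begin{thm}\label{thm:solovay}
For every $\varepsilon>0$ there is a computable $g\ge K$ such that $\{n:g(n)=K(n)\}$ has density at least $1-\varepsilon$. On the other hand, every $g\in\kub$ satisfies $\sum_c p_c(g)<1$.
\end{thm}

\begin{proof}
Since $\tau(K)=1$, Proposition~\ref{prop:major} gives a computable $g\ge K$ with $\tau(g)\ge1-\varepsilon/2$. By Theorem~\ref{thm:law}, $\tau(g)\le p_0(g)+\frac12(1-p_0(g))$. Hence $p_0(g)\ge1-\varepsilon$.

Now let $g\in\kub$ be arbitrary. As $g$ tends to infinity, there is a computable sequence $x_0<x_1<\cdots$ with $g(x_k)\ge k$. We have $K(x_k)=O(\log k)$, so $g-K$ tends to infinity on the set $R=\{x_k:k\in\N\}$. Each level set of $g-K$ thus meets $R$ in a finite set, and $\sum_cp_c(g)\le1-\dens(R)$. Finally, $\dens(R)>0$ because $R$ is an infinite c.e.\ set.
\end{proof}

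\section{Solovay functions and randomness deficiency}

If $f\in\kub$ is not a Solovay function, then $f-K$ tends to infinity and $\Omega_f$ is not random. We now show that these two failures have the same size.

Let $\KM$ be a priori complexity, rounded so as to be integer-valued and upper semicomputable. We use two of its standard properties (see~\cite{SUV}):
\begin{itemize}
\item[(a)] $\sum_{\sigma\in S}2^{-\KM(\sigma)}\le1$ for every prefix-free set of strings $S$.
\item[(b)] If $\nu$ is a finite measure on $2^\omega$ whose values on the cylinders $[\sigma]$ are uniformly left-c.e., then $\KM(\sigma)\le-\log\nu([\sigma])+O(1)$.
\end{itemize}
The \emph{deficiency} $|\sigma|-\KM(\sigma)$ is bounded below, by (b). Along the prefixes of a real, it stays bounded if the real is random and tends to infinity otherwise~\cite{SUV}.

Let $f\in\kub$. After adding a constant to $f$, we may assume that $\Omega_f<1$. The first $N$ terms of the series give $\Omega_f$ to a precision of $k_N$ bits, where $k_N\in\N$ is defined by $2^{-k_N-1}<T_f(N)\le2^{-k_N}$. Put
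$$
G(N)=\min_{n\ge N}\bigl(f(n)-K(n)\bigr),\qquad D(N)=k_N-\KM(\Omega_f\uh k_N).
$$
The theorem of Bienvenu and Downey says that $G$ is bounded if and only if $D$ is.

\begin{thm}\label{thm:gap}
For every $f\in\kub$ with $\Omega_f<1$,
$$
D(N)-K(D(N))-O(1)\le G(N)\le D(N)+O(1),
$$
with constants independent of $N$. For $f(n)=2n+2$, the function $D$ is unbounded and the first inequality is an equality up to $O(1)$.
\end{thm}

The proof of the first inequality is a quantitative form of an argument of Bienvenu and Shen~\cite{BS}.

\begin{proof}
Lay out closed intervals $I_0,I_1,\dots$ of lengths $2^{-f(0)},2^{-f(1)},\dots$ side by side, starting from $0$. For a string $\sigma$, let $J_\sigma$ be the closed interval that has the same centre as the dyadic interval of $\sigma$ and is three times as long. Note that $J_{\sigma'}\subseteq J_\sigma$ when $\sigma'$ extends $\sigma$. Write $\sigma_N=\Omega_f\uh k_N$. By the choice of $k_N$,
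\begin{equation}\label{eq:inside}
I_n\subseteq J_{\sigma_N}\ \text{ for all } n\ge N,\qquad\text{and}\qquad \sum_{n\ge N}|I_n|>|J_{\sigma_N}|/6 .
\end{equation}
Both $G$ and $D$ are bounded below. So we may assume that $D(N)\ge0$ for the first inequality, and that $G(N)\ge0$ for the second.

For $c\in\N$, let $W_c$ be the set of $n$ such that $I_n\subseteq J_\sigma$ for some $\sigma$ of deficiency at least $c$. These sets are uniformly c.e. Applying (a) to the minimal strings of deficiency at least $c$ gives $\sum_{n\in W_c}2^{-f(n)}\le3\cdot2^{-c}$. Thus the uniformly left-c.e.\ reals
$$
\sum_{c\,:\,n\in W_c}2^{c-K(c)-f(n)}\qquad(n\in\N)
$$
have sum at most $3$. By the coding theorem, $f(n)-K(n)\ge c-K(c)-O(1)$ whenever $n\in W_c$. By \eqref{eq:inside}, every $n\ge N$ belongs to $W_{D(N)}$. This proves the first inequality.

For $c\in\N$, let $A_c$ be the union of the intervals $I_n$ with $f(n)-K(n)\ge c$. Then
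$$
\sum_c2^c\lambda(A_c)\le\sum_n2^{-f(n)}\,2^{f(n)-K(n)+1}\le2 .
$$
The sets $S_c=\{\sigma:\lambda(A_c\cap J_\sigma)>|J_\sigma|/6\}$ are uniformly c.e. Any finite family of intervals has a subfamily with the same union that covers no point more than twice. Hence $\bigcup_{\sigma\in S_c}J_\sigma$ has measure at most $12\lambda(A_c)$. The same bound then holds for $B_c=\bigcup_{\sigma\in S_c}[\sigma]\subseteq2^\omega$. It follows that
$$
\nu([\sigma])=\sum_c2^c\lambda(B_c\cap[\sigma])
$$
defines a finite measure to which (b) applies. By \eqref{eq:inside} we have $\sigma_N\in S_{G(N)}$, so $\nu([\sigma_N])\ge2^{G(N)-k_N}$. Therefore $\KM(\sigma_N)\le k_N-G(N)+O(1)$, which is the second inequality.

Finally, let $f(n)=2n+2$. Then $k_N=2N+1$, and $\Omega_f=1/3$ is computable, so $\KM(\sigma_N)=O(1)$ by (b). Thus $D(N)=2N+O(1)$, and
$$
G(N)\le 2N+2-K(N)=D(N)-K(D(N))+O(1).
$$
This completes the proof.
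\end{proof}

Two questions are left open by these results.

\begin{question}
Which sequences $(p_c)_{c\in\Z}$ arise in Theorem~\ref{thm:law} from Solovay functions?
\end{question}

\begin{question}
Is there $f\in\kub$ that is not a Solovay function and satisfies $G(N)=D(N)+O(1)$?
\end{question}

\end{document}
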